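# The Borel subalgebras of a quantized enveloping algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all Borel subalgebras of $U_q(\mathfrak g)$, in the sense of Heckenberger and Lentner–Vocke, for every semisimple $\mathfrak g$ and every $q$ that is not a root of unity. They are the stabilizers of the points of the quantum flag variety, and all of them are triangular. The main step is a Borel fixed point theorem for right coideal subalgebras.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra, let $q\in\mathbb C^\times$ not be a root of unity, and put $U=U_q(\mathfrak g)$. A right coideal subalgebra $C\subset U$ is *basic* if all its finite-dimensional simple modules are one-dimensional. A maximal basic right coideal subalgebra is a *Borel subalgebra*. One calls $C$ *triangular* if $C=(C\cap U^{\le0})(C\cap U^{\ge0})$.

### Previous results

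Heckenberger proposed the study of these algebras. The best results I know of are due to Lentner and Vocke.

* The main theorem of [LV1] constructs a family of triangular Borel subalgebras for each set of pairwise orthogonal *simple* roots. For $\mathfrak{sl}_4$ that paper lists further candidates, whose maximality it treats only among triangular subalgebras.
* In [LV2] they classify the Borel subalgebras containing $U^0$, and all Borel subalgebras for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Their Conjecture B predicts the triangular ones in general. They prove its necessity direction in the cases where their Conjecture A, on associated graded algebras, holds. This includes type $A$.

It remained open whether the predicted spaces are always subalgebras, whether they are basic, whether they are maximal, and whether non-triangular Borel subalgebras exist. We answer all four questions in all types.

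### New results

For $w$ in the Weyl group $W$, let $A^-_w=U^-[w]^{op}$ and $A^+_w=\psi U^+[w]$ be the right coideal subalgebras used in [LV1] and recalled in §2. For a character $\phi$ of one of them, write $a_\phi=(\phi\otimes\mathrm{id})\Delta(a)$. Let $S(\phi)$ be the set of roots whose root vectors are not killed by $\phi$. For a set $S$ of orthogonal roots put $s_S=\prod_{\beta\in S}s_\beta$. Let $Q$ be the root lattice and $w_0$ the longest element of $W$.

**Theorem A.** *Let $w\in W$ and let $\phi$ be any character of $A_w^-$. Put $S=S(\phi)$, $u=s_Sw$ and $L=Q\cap S^\perp$. There is a character $\phi^+$ of $A^+_{uw_0}$, determined by formula (8) below and satisfying $S(\phi^+)=S$, such that*
$$B(w,\phi)=(A^-_w)_\phi\;\mathbb C[L]\;(A^+_{uw_0})_{\phi^+}$$
*is a Borel subalgebra. The map $(w,\phi)\mapsto B(w,\phi)$ is a bijection onto the set of all Borel subalgebras of $U$. Every basic right coideal subalgebra lies in one of them.*

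This is the shape predicted by Conjecture B, and no triangularity is assumed. The main theorem of [LV1] is the case $u=1$. Corollary 7.1 proves the Weyl group formula of Conjecture A in all types.

Let $V(\lambda)$ be the simple module of highest weight $\lambda\in P^+$. Embed $V(\lambda+\mu)$ in $V(\lambda)\otimes V(\mu)$ by $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$. A **point** is a family $p$ of lines $p_\lambda\subset V(\lambda)$ with
$$p_{\lambda+\mu}\subset p_\lambda\otimes V(\mu)\qquad(\lambda,\mu\in P^+).$$
These correspond to Ohn's flag modules [O]. A subspace of $U$ *fixes* $p$ if it preserves every line $p_\lambda$. The sum $B_p$ of all right coideals fixing $p$ is a right coideal subalgebra, the *stabilizer* of $p$.

Call a subalgebra *solvable* if it preserves a complete flag in every finite-dimensional $U$-module of type 1. Basic subalgebras are solvable.

**Theorem B.** *Every solvable right coideal subalgebra of $U$ fixes a point.*

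Sections 3–5 prove Theorem B. Section 6 computes the points and their stabilizers, and Section 7 deduces Theorem A.

## 2. Conventions and quoted results

We follow [J]. The simple roots are $\alpha_i$ $(i\in I)$, the weight lattice is $P$, and $\rho=\sum\omega_i$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Fix a logarithm of $q$ to define its rational powers.

Put $e_i=E_iK_i^{-1}$ and let $G$ be the algebra generated by the $e_i$. Then
$$\Delta e_i=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,$$
$$e_iF_j-q^{(\alpha_i,\alpha_j)}F_je_i=\delta_{ij}\,q_i^2\,\frac{1-K_i^{-2}}{q_i-q_i^{-1}}.\tag{1}$$
Integer subscripts on $U^-$ and $G$ refer to the degree in the generators.

For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, the roots $\beta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ form the set $\Phi^+(w)=\{\beta>0:w^{-1}\beta<0\}$. Put
$$F_{\beta_r}=T_{i_1}^{-1}\cdots T_{i_{r-1}}^{-1}F_{i_r},\qquad e_{\beta_r}=(T_{i_1}\cdots T_{i_{r-1}}E_{i_r})K_{\beta_r}^{-1}.$$
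The ordered monomials in these root vectors are bases of $A_w^-$ and $A_w^+$, respectively. The two algebras are anti-isomorphic, and $A^\pm_{w'}\subset A^\pm_w$ if $\Phi^+(w')\subset\Phi^+(w)$. The Levendorskii–Soibelman relations say that
$$e_{\beta_r}e_{\beta_s}-q^{-(\beta_r,\beta_s)}e_{\beta_s}e_{\beta_r}\in\langle e_{\beta_{s+1}},\dots,e_{\beta_{r-1}}\rangle\qquad(s<r).\tag{2}$$

We use the following known results.

**(F1)** ([HS, Theorem 7.3], [HK, Theorem 2.12].) The $Q$-graded right coideal subalgebras inside $U^-$ are the $A^-_w$, and those inside $G$ are the $A_w^+$. The right coideal subalgebras between $U^0$ and $U^{\le0}$ are the $A_w^-U^0$.

**(F2)** ([HK, §3].) Let $\mathcal T_w$ consist of the sets $S\subset\Phi^+(w)$ of pairwise orthogonal roots with $\ell(s_Sw)=\ell(w)-|S|$. A character of $A_w^\pm$ is the same as a set $S\in\mathcal T_w$ with arbitrary nonzero values on its root vectors, the other root vectors going to $0$. The map $S\mapsto s_Sw$ is injective on $\mathcal T_w$.

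**(F3)** (Nondegeneracy of the Drinfeld pairing, [J, Chapters 6 and 8].) If $0\ne y\in U^-_m$ with $m\ge1$, then the iterated coproduct of $y$ has a nonzero component in some $F_{j_1}U^0\otimes\dots\otimes F_{j_m}U^0$.

**(F4)** (The quantum double relation.) For $x\in U^{\ge0}$ and $y\in U^{\le0}$,
$$xy=\sum\langle x_{(1)},y_{(1)}\rangle\,y_{(2)}x_{(2)}\,\langle x_{(3)},y_{(3)}\rangle'.$$
The two forms are the Drinfeld pairing and its convolution inverse. They pair only opposite weights, and $\langle K_\gamma,K_\beta\rangle'=q^{(\beta,\gamma)}$.

**(F5)** ([J, Chapter 7].) Let $\kappa$ act on a tensor of weights $\nu,\nu'$ by $q^{-(\nu,\nu')}$. There are nondegenerate tensors $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$, with $\Theta_0=1$ and sum $\Theta$, such that $\mathcal R=\Theta\kappa$ satisfies
$$\Delta(a)\mathcal R=\mathcal R\Delta^{op}(a),\quad(\Delta\otimes \mathrm{id})\mathcal R=\mathcal R_{23}\mathcal R_{13},\quad(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{12}\mathcal R_{13}.$$
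The same identities hold for $\mathcal R'=\mathcal R_{21}^{-1}=\Theta'\kappa^{-1}$. Here $\Theta'_\beta\in G_\beta\otimes U^-_{-\beta}K_\beta$ is again nondegenerate.

**(F6)** ([L, Chapter 5, especially 5.3.4].) Lusztig's operator $T_i=T''_{i,1}$ on modules induces the automorphism $T_i$ and acts on weights by $s_i$. One has $\Delta(T_i^{-1})=\Theta^{(i)}(T_i^{-1}\otimes T_i^{-1})$, where $\Theta^{(i)}$ is a power series in $F_i\otimes E_i$ with constant term $1$.

**(F7)** ([GL, Theorem 2.3].) Let $R=\mathbb C[z_1][z_2;\theta_2,\delta_2]\cdots[z_m;\theta_m,\delta_m]$. Suppose $\theta_r(z_s)=\lambda_{rs}z_s$ for $s<r$, where the $\lambda_{rs}$ generate a torsion-free group. Suppose also that $\theta_r\delta_r=t_r\delta_r\theta_r$ with $t_r\in\mathbb C^\times$ not a root of unity. Then every prime quotient of $R$ is a domain. In particular $R$ is basic.

## 3. Right coideals with function coefficients

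Theorem B is proved by induction over Levi subalgebras, so fix $J\subset I$. In §§3–5, a *module* is a finite-dimensional $P$-weight module for the algebra generated by $U^0$ and the $E_j,F_j$ with $j\in J$. The symbols $U^-$, $G$, $Q^+$ and $V(\lambda)$ refer to $J$, and so do the words "solvable" and "point". Points are still indexed by the dominant weights $P^+$ of $\mathfrak g$.

Let $\hat U=\prod\operatorname{End}V$, the product over the simple modules. It acts on all modules. Its action on tensor products gives homomorphisms $\Delta_V:\hat U\to\hat U\otimes\operatorname{End}V$. A subspace $C\subset\hat U$ is a *right coideal* if $\Delta_V(C)\subset C\otimes\operatorname{End}V$ for all $V$.

The *closure* $\bar C$ consists of the elements that act on each module like some element of $C$. It has the same invariant subspaces as $C$. The closure of a right coideal subalgebra is again one. A closed subalgebra contains the inverse of each of its elements that is invertible in $\hat U$.

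Let $\mathbf H\subset\hat U$ be the algebra of all functions on $P$, acting on weight spaces. Put $\mathbf U=U^-\mathbf HG$ and $\mathbf U^{\le0}=U^-\mathbf H$. These are $Q$-graded subalgebras.

The multiplication map $U^-\otimes\mathbf H\otimes G\to\mathbf U$ is bijective. This follows as in [J, 5.11]: act on the tensor product of a highest weight vector of weight $\lambda$ and a lowest weight vector of weight $\nu-\lambda$, for $\lambda$ large, and take the terms of highest weight in the second factor.

For $y\in U^-_{-\beta}$ and $x\in G_\gamma$ write
$$\Delta y=\sum y'\otimes y''K_{\mathrm{wt}\,y'},\qquad \Delta x=\sum x'\otimes K^{-1}_{\mathrm{wt}\,x'}x'',$$
with weight vectors $y',y''\in U^-$ and $x',x''\in G$. For $\lambda\in P$, and for a linear form $f$ supported on one weight space of $U^-$ or $G$, define operators on $\mathbf U$ by
$$\sigma_\lambda(y\varphi x)=q^{-(\lambda,\beta+\gamma)}\,y\,\varphi(\cdot+\lambda)\,x,$$
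$$D^-_f(y\varphi x)=\sum f(y'')\,y'\varphi x,\qquad D^+_f(y\varphi x)=\sum f(x'')\,y\varphi x'.$$

**Lemma 3.1.** *A subspace of $\mathbf U$ is a right coideal if and only if it is stable under all $\sigma_\lambda$ and $D_f^\pm$.*

*Proof.* Let $a$ be a matrix coefficient. On $U^-_{\le n}\mathbf HG_{\le n}$ we have
$$(\mathrm{id}\otimes a)\Delta=\sum_{y,\lambda,x}a(y1_\lambda x)\,\sigma_\lambda D^-_{y^*}D^+_{x^*}.$$
Here $y,x$ run over weight bases of $U^-_{\le n}$ and $G_{\le n}$, the $y^*,x^*$ are the dual bases, and $1_\lambda$ is an indicator function. The family of numbers $a(y1_\lambda x)$ is finitely supported. Every finitely supported family occurs: otherwise a nonzero element of $U^-_{\le n}\otimes\mathbf H\otimes G_{\le n}$ would be killed by all matrix coefficients. ∎

Call a right coideal subalgebra $C\subset\mathbf U$ **admissible** if $C=\bar C\cap\mathbf U$. Any right coideal subalgebra $C\subset \mathbf U$ can be replaced by the admissible one $\bar C\cap\mathbf U$ without changing its invariant subspaces.

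Let $C$ be admissible. Then $C^0=C\cap\mathbf H$ is a translation-invariant function algebra, closed under pointwise eventually constant limits. By interpolation on finite sets,
$$C^0=\mathrm{Fun}(P/\Lambda)$$
for a subgroup $\Lambda=\Lambda(C)$ of $P$. Thus $K_\eta\in C$ if and only if $\eta\perp\Lambda$. Conjugation by the characters of $P/\Lambda$ shows that $C$ is graded by weights modulo $\Lambda$.

**Lemma 3.2.** *Let $(M,E)$ be either $(\mathbf U^{\le0}G_{<n},\,G_n)$ with $n\geq1$, or $(\mathbf H,\,U_1^-)$. Call $c\in C$ normalized if it is homogeneous modulo $\Lambda$ and lies in $x+M$ for a nonzero weight vector $x\in E$. Then the left $C^0$-module $C\cap(C^0E+M)$ is generated by $C\cap M$ and the normalized elements.*

*Proof.* Let $\mathcal G\subset\mathrm{Fun}(P/\Lambda,E)$ be the image of this module modulo $M$. It is graded modulo $\Lambda$ and stable under the $\sigma_\lambda$. For $\lambda\in\Lambda$, the operator $\sigma_\lambda$ acts by $q^{-(\lambda,\gamma)}$ on the part of weight $\pm\gamma$, where $\gamma\in Q^+$. Since $\Lambda\cap\Lambda^\perp=0$, the space $\mathcal G$ is $Q$-graded.

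Using all the $\sigma_\lambda$, we see that $\mathcal G$ has the same graded space of values $E'\subset E$ at every element of $P$. So $\mathcal G\subset C^0E'$. It remains to lift each weight vector $x\in E'$, of weight $\pm\gamma$, to a normalized element.

Choose $c'$ whose image has weight $\pm\gamma$ and value $x$ at $0$. Sum over coset representatives to form
$$c=\sum_{\lambda\in P/\Lambda}q^{-(\lambda,\gamma)}\,1_{\lambda+\Lambda}\,\sigma_{-\lambda}(c').$$
The sum is finite on each module and its terms have bounded degree. Hence $c\in\bar C\cap\mathbf U=C$. Also $c\in x+M$. Take its component of weight $\pm\gamma$ modulo $\Lambda$. ∎

**Lemma 3.3.** *Let $b\in\mathbf U$ have weight $\pm\alpha_j$ modulo $\Lambda$, and suppose $\sigma_\lambda b=q^{-(\lambda,\alpha_j)}b$ for all $\lambda$. If $b+\varphi\in C$ for some $\varphi\in\mathbf H$, then $b+sK_j^{-1}\in C$ for a scalar $s$, with $s=0$ unless $\alpha_j\in\Lambda$.*

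*Proof.* If $\alpha_j\notin\Lambda$, the grading gives $b\in C$. Let $\alpha_j\in\Lambda$ and put $N_\lambda=\sigma_\lambda-q^{-(\lambda,\alpha_j)}$. Then $N_\lambda\varphi\in C^0$ for all $\lambda$, and $N_{\alpha_j}$ acts on $C^0$ by a nonzero scalar.

After subtracting an element of $C^0$ from $\varphi$, we may assume $N_{\alpha_j}\varphi=0$. Then $N_{\alpha_j}N_\lambda\varphi=0$, so $N_\lambda\varphi=0$ for all $\lambda$. This means $\varphi\in\mathbb CK_j^{-1}$. ∎

**Corollary 3.4.** *If $C\cap\mathbf U^{\le0}\ne C^0$, then $C$ contains some $F_i+sK_i^{-1}$, with $s=0$ unless $\alpha_i\in\Lambda$.*

*Proof.* By (F3), applying a suitable $D_f^-$ gives an element of $C\cap(\mathbf HU^-_1+\mathbf H)$ outside $\mathbf H$. Applying the $D_f^-$ of degree one shows that it lies in $C^0U_1^-+\mathbf H$. Now use Lemmas 3.2 and 3.3. ∎

## 4. The case $C\cap\mathbf U^{\le0}=C^0$

Let $\tau$ be the orthogonal involution that is $+1$ on $\Lambda$ and $-1$ on $\Lambda^\perp$. Then
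$$\beta+\gamma\in\Lambda\ \text{ and }\ \beta-\gamma\perp\Lambda\quad\Longrightarrow\quad\beta=\tau\gamma.\tag{3}$$

The next proof adapts the use of left coideals in [HK, Lemmas 2.4 and 2.5]. The elements $b_j$ have the form of Letzter's generators for quantum symmetric pairs [Le].

**Proposition 4.1.** *Let $C$ be admissible with $C\cap\mathbf U^{\le0}=C^0$. Then one of the following holds.*

1. *$C\subset U^-_{J'}\mathbf HG$ for a proper subset $J'\subset J$.*
2. *The involution $\tau$ permutes the $\alpha_j$ with $j\in J$. Writing $\tau\alpha_j=\alpha_{\tau j}$, the algebra $C$ contains for each $j\in J$ an element*
$$b_j=e_j+c_jF_{\tau j}K_{\tau j}K_j^{-1}+d_jK_j^{-1},\qquad c_j\in\mathbb C^\times,\ d_j\in\mathbb C.$$

*Proof.* Put $C_n=C\cap\mathbf U^{\le0}G_{\le n}$, so that $C_0=C^0$. Applying the $D_f^+$ of degree $n$ shows that $C_n\subset C^0G_n+\mathbf U^{\le0}G_{<n}$. Hence Lemma 3.2 applies to all of $C_n$. If $c\in C_n$ is normalized with leading term of weight $\gamma$, then
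$$D_f^+c\in C_{n-1}\ \ (\deg f>0),\qquad \sigma_\lambda c-q^{-(\lambda,\gamma)}c\in C_{n-1}.\tag{4}$$

Let $Y_n\subset U^-$ be the smallest $Q$-graded subspace with $C_n\subset Y_n\mathbf HG$. Thus $Y_0=\mathbb C$. Since $C_n$ is stable under the $D^-_f$, the space $Y_n$ is a right coideal. We prove two statements by induction on $n$.

* (a) $\Delta(Y_n)\subset U^-\otimes Y_nU^0$.
* (b) For $n\ge1$, each normalized $c$ as above is congruent modulo $Y_{n-1}\mathbf HG$ to $0$ or to $yK_{\tau\gamma-\gamma}$ with $y\in U^-_{-\tau\gamma}$. These $y$, together with $Y_{n-1}$, span $Y_n$.

Statement (a) is clear for $n=0$. Let $n\ge1$ and consider the class of $c$ in $(U^-/Y_{n-1})\otimes\mathbf H\otimes G$. By the first part of (4), it has $G$-degree zero. By the second part, it is represented by
$$z=\sum_\beta y_\beta K_{\beta-\gamma},\qquad y_\beta\in U^-_{-\beta}\setminus Y_{n-1}.$$
The sum may be empty. Homogeneity modulo $\Lambda$ gives $\beta+\gamma\in\Lambda$ for each $\beta$ that occurs.

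Let $f$ be a homogeneous form on $U^-$ vanishing on $Y_{n-1}$. By (a) for $n-1$, the operator $D_f^-$ kills $Y_{n-1}\mathbf HG$. Therefore
$$D_f^-z=D_f^-c\in C\cap\mathbf U^{\le0}=C^0.\tag{5}$$
Choose $f$ with $f(y_\beta)\ne0$. The component of (5) in $\mathbf H$ is $f(y_\beta)K_{\beta-\gamma}$, so $\beta-\gamma\perp\Lambda$. By (3), $\beta=\tau\gamma$. Together with Lemma 3.2 this proves (b).

Now (5) says that $D_f^-y$ is a scalar for every $f$ vanishing on $Y_{n-1}$. Equivalently, $\Delta y\in1\otimes y+U^-\otimes Y_{n-1}U^0$. This proves (a).

Put $Y=\bigcup Y_n$ and $J'=\{j:F_j\in Y\}$. We have shown that $YU^0$ is a $Q$-graded subcoalgebra. By (F3), $Y\subset U^-_{J'}$. If $J'\neq J$ we are in case 1.

Suppose $J'=J$. By (b), each $\alpha_j$ equals $\tau\gamma$ for the leading weight $\gamma\in Q^+$ of a normalized element $c$ with $y\ne0$. So the involution $\tau$ preserves the monoid $Q^+$, and it therefore permutes the simple roots. In particular $\gamma=\alpha_{\tau j}$ and $c\in C_1$. Thus
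$$c\in e_{\tau j}+\mathbb C^\times F_jK_jK_{\tau j}^{-1}+\mathbf H.$$
Lemma 3.3 now gives $b_{\tau j}$. ∎

## 5. The fixed point theorem

**Lemma 5.1.** *If the $\alpha_j$ with $j\in J$ are pairwise orthogonal, every solvable right coideal subalgebra $C\subset\hat U$ fixes a point.*

*Proof.* For $\mathfrak{sl}_2$, the algebra $R=\bigoplus V(n)^*$ is the quantum plane, a domain. Given a line $l=\ker\xi\subset V(1)$, put
$$l^{(n)}=V(n)\cap(l\otimes V(n-1))=(\xi R_{n-1})^\perp,\qquad l^{(0)}=V(0).$$
These are lines. They form a point because $\xi R$ is a right ideal.

In general, $V(\lambda)$ is the outer tensor product of the $\mathfrak{sl}_2$-modules $V(\lambda_j)$ for $j\in J$, where $\lambda=\sum\lambda_i\omega_i$. Choose a $C$-stable line $l_j\subset V(\omega_j)$ for each $j\in J$. Then $p_\lambda=\bigotimes_j l_j^{(\lambda_j)}$ defines a point.

The line $p_\lambda$ is the intersection, inside $V(\lambda)$, of the subspaces $V(\lambda)\cap(l_j\otimes V(\lambda-\omega_j))$ with $\lambda_j>0$. Each of them is $C$-stable because $C$ is a right coideal. ∎

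**Lemma 5.2.** *If $C$ is solvable and case 2 of Proposition 4.1 holds, then the $\alpha_j$ with $j\in J$ are pairwise orthogonal.*

*Proof.* Let $X$ be the set of characters of $C$ that occur as composition factors of modules, and let $V=V(\rho)$. For $\chi\in X$, the $C$-module $\chi\otimes V$ is a subquotient of a module. So it has an invariant complete flag, with factors in $X$.

Put $k_j=K_{\tau j}K_j^{-1}\in C$. On $\chi\otimes V$ the element $b_j$ acts as
$$e_j+c_j\chi(k_j)F_{\tau j}k_j+\chi(b_j)K_j^{-1}.$$
We shall use that $e_jF_jv_\rho\in\mathbb C^\times v_\rho$.

*Suppose $\tau j=i\ne j$.* Then $\alpha_j\notin\Lambda$, so $d_j=0$ by Lemma 3.3. Conjugation by $k_j$ multiplies $b_j$ by $q^{(\alpha_i-\alpha_j,\alpha_j)}\ne1$. Hence every character kills $b_j$, and likewise $b_i$. So $b_jb_i$ is nilpotent on $\chi\otimes V$. This means that
$$(e_j+tc_jF_ik_j)(te_i+c_iF_jk_j^{-1})$$
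is nilpotent on $V$ for $t=\chi(k_j)$.

These values $t$ include all eigenvalues of $k_j$ on modules, so there are infinitely many. The operator is therefore nilpotent for $t=0$ as well. But for $t=0$ it has a nonzero eigenvalue on $v_\rho$. This contradiction shows that $\tau j=j$ for all $j\in J$.

*Suppose $i\neq j$ in $J$ and $(\alpha_i,\alpha_j)\ne0$.* Put $a_i=e_i+c_iF_i$ and $b_i(s)=a_i+sK_i^{-1}$, and similarly for $j$. Let $\Omega\subset\mathbb C^2$ be the set of $(s,t)$ for which $b_i(s)$ and $b_j(t)$ preserve a common complete flag in $V$. It is Zariski closed, because the variety of flags is projective. It contains $(\chi(b_i),\chi(b_j))$ for all $\chi\in X$.

We claim that $\Omega$ is infinite. On the span of $v_\rho$ and $F_iv_\rho$, the operator $b_i(s)$ has trace $(q_i+q_i^{-1})s$ and determinant $s^2-q_ic_i$. Write $s=A+B$ with
$$AB=-q_ic_i/(q_i-q_i^{-1})^2\ne0.$$
Then $q_iA+q_i^{-1}B$ is an eigenvalue. So if $s$ is a value $\chi(b_i)$ with $\chi\in X$, then so is $q_i^nA+q_i^{-n}B$ for every $n\geq0$. This proves the claim.

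An infinite algebraic subset of $\mathbb C^2$ is unbounded. After exchanging $i$ and $j$ if necessary, choose $(s_n,t_n)\in\Omega$ with $|s_n|\to\infty$ and $t_n/s_n\to r\in\mathbb C$. We may assume that the corresponding flags converge in the usual topology. The limit flag is preserved by
$$\lim\frac{b_i(s_n)}{s_n}=K_i^{-1}\quad\text{and}\quad\lim\frac{[b_i(s_n),b_j(t_n)]}{s_n}=[K_i^{-1},a_j]+r[a_i,K_j^{-1}].$$
If $r\ne0$, it is also preserved by $K_j^{-1}=\lim b_j(t_n)/t_n$.

Conjugation by $K_i$, together with $K_j$ when $r\neq0$, separates the weight components of the second operator. Its components of weights $\pm\alpha_j$ are nonzero multiples of $K_i^{-1}e_j$ and $K_i^{-1}F_j$. So the nilpotent operators $e_j$ and $F_j$ preserve a common complete flag. Then $e_jF_j$ is nilpotent on $V$, a contradiction. ∎

**Lemma 5.3.** *Let $\mathcal C\subset\hat U$ be a closed right coideal subalgebra and let $g\in\hat U$ be invertible. Suppose $\Delta_V(g)=\mathcal F_V(g\otimes1)$ with $\mathcal F_V^{\pm1}\in\mathcal C\otimes\operatorname{End}V$ for every $V$. Then $g^{-1}\mathcal Cg$ is a closed right coideal subalgebra. If it fixes a point, so does $\mathcal C$.*

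*Proof.* The first claim follows from
$$\Delta_V(g^{-1}cg)=(g^{-1}\otimes1)\,\mathcal F_V^{-1}\Delta_V(c)\mathcal F_V\,(g\otimes1).$$
If $g^{-1}\mathcal Cg$ fixes $p$, the lines $gp_\lambda$ are $\mathcal C$-stable. They form a point because
$$gp_{\lambda+\mu}\subset\mathcal F_{V(\mu)}(gp_\lambda\otimes V(\mu))\subset gp_\lambda\otimes V(\mu).\qquad∎$$

### Proof of Theorem B

We show by induction on $|J|$ that every solvable admissible algebra fixes a point. The case $J=I$, applied to $\bar C\cap\mathbf U$, gives the theorem.

For a complete flag $N_\bullet$ in $V=V(\rho)$, put
$$h(N_\bullet)=\sum_k\sum_\nu(\nu,\rho).$$
Here $\nu$ runs over the weights in which the line $\bigwedge^kN_k$ has a nonzero component in the ordinary exterior power $\bigwedge^kV$. The function $h$ takes finitely many values.

Suppose there is a counterexample for $J$. Choose a counterexample $C$ and a $C$-stable complete flag $N_\bullet$ with $\operatorname{rank}\Lambda(C)$ minimal and, subject to this, $h(N_\bullet)$ maximal.

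**Step 1: $C$ contains no $F_i$.** Suppose $F_i\in C$. By (F6), Lemma 5.3 applies to $\bar C$ with $g=T_i^{-1}$. Conjugation by $T_i$ preserves $\mathbf U$. So $T_iCT_i^{-1}$ is an admissible counterexample, with subgroup $s_i\Lambda$ and invariant flag $T_iN_\bullet$.

The space $V$ has a basis made of $F_i$-strings. Hence $F_i$ and $\alpha_i^\vee$ belong to an ordinary $\mathfrak{sl}_2$-triple in $\mathfrak{gl}(V)$. Acting as a derivation, the nilpotent operator $F_i$ kills $\bigwedge^kN_k$, and so it kills each weight component. All the weights $\nu$ above therefore satisfy $(\nu,\alpha_i)\le0$.

If equality held for all $k$ and $\nu$, the triple would preserve the complete flag, which is impossible. Since $T_i$ replaces each $\nu$ by $s_i\nu$, we get $h(T_iN_\bullet)>h(N_\bullet)$. This contradicts maximality.

**Step 2: $C\cap\mathbf U^{\le0}=C^0$.** Otherwise, Corollary 3.4 and Step 1 give an element $x=K_i^{-1}+tF_i\in C$ with $t\ne0$ and $\alpha_i\in\Lambda$.

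Let $\mathsf e(z)=1+\cdots$ be the power series with $\mathsf e(z)=(1+z)\mathsf e(q_i^2z)$. If $z$ is nilpotent and $yz=q_i^2zy$, then $\mathsf e(z)\,y\,\mathsf e(z)^{-1}=(1+z)y$. Put
$$g=\mathsf e(tF_iK_i),\qquad\mathcal F=\mathsf e(x^{-1}\otimes tF_iK_i).$$
Then $gK_i^{-1}g^{-1}=x$, and $\mathcal F$ conjugates $x\otimes K_i^{-1}$ to $x\otimes K_i^{-1}+1\otimes tF_i=\Delta x$.

Thus $\Delta(g)^{-1}\mathcal F(g\otimes1)$ commutes with $K_i\otimes K_i$. It is $1$ plus terms that lower the total weight by positive multiples of $\alpha_i$, so it equals $1$. Since $x^{-1}\in\bar C$, Lemma 5.3 applies. The algebra $\mathcal C'=g^{-1}\bar Cg$ is therefore a solvable closed right coideal subalgebra without a fixed point. It contains $K_i^{\pm1}$. It also contains $C^0$, which commutes with $g$ because $\alpha_i\in\Lambda$.

For $c\in C$, decompose $g^{-1}cg$ into eigencomponents under conjugation by $K_i$. Each component lies in $\mathcal C'$, because $\mathcal C'$ is closed and contains $K_i^{\pm1}$. Each also lies in $\mathbf U$, because only finitely many terms of the series $g^{\pm1}$ contribute to a given eigenvalue. So $C'=\mathcal C'\cap\mathbf U$ has closure $\mathcal C'$ and is an admissible counterexample. But $\Lambda(C')\subset\Lambda\cap\alpha_i^\perp$ has smaller rank, a contradiction.

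**Step 3.** Proposition 4.1 now applies. In case 2, Lemmas 5.2 and 5.1 give a fixed point.

In case 1, let $\pi:U^-_{J'}\mathbf HG\to\mathbf U_{J'}$ be the homomorphism that kills the $e_j$ with $j\notin J'$. It commutes with the operators of Lemma 3.1 for $J'$. So $\pi(C)$ is a right coideal subalgebra.

For $\lambda\in P^+$, the algebra $C$ acts through $\pi$ on the subspace $V_{J'}(\lambda)=U^-_{J'}v_\lambda$ of $V(\lambda)$. Hence $\pi(C)$ preserves a complete flag there. Every simple $J'$-module is obtained from such a module by tensoring on the right with a one-dimensional module. This operation preserves the invariant subspaces of a right coideal. So $\pi(C)$ is solvable.

By induction, $\pi(C)$ fixes a point for $J'$. Through the inclusions $V_{J'}(\lambda)\subset V(\lambda)$, this is a point for $J$ fixed by $C$. Both cases contradict the choice of $C$. ∎

## 6. Points and their stabilizers

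From now on $J=I$. Fix a total group order $\preceq$ on $P$ that refines the height.

### 6.1. Elements of the stabilizer

Let $p$ be a point, with $p_\lambda=\mathbb Cm_\lambda$ and weight components $m_\lambda[\nu]$. Write $m_{\lambda+\mu}=m_\lambda\otimes m^\lambda_\mu$. The braiding acts on $V(\lambda+\mu)$ by $q^{-(\lambda,\mu)}$, so
$$\mathcal R(m^\lambda_\mu\otimes m_\lambda)=q^{-(\lambda,\mu)}\,m_\mu\otimes m_\lambda^\mu .$$

Let $\nu(\lambda)$ be the least weight of $m_\lambda$. Comparing the terms of least weight in the second factor gives $m^\lambda_\mu\in\mathbb C^\times K_{\nu(\lambda)}m_\mu$. Hence $\nu$ is additive. For $\mu=\lambda$ the same comparison gives $(\nu(\lambda),\nu(\lambda))=(\lambda,\lambda)$, so $\nu(\lambda)\in W\lambda$. Since $P^+$ is not contained in finitely many proper subspaces, there is a single $w\in W$ with $\nu(\lambda)=w\lambda$ for all $\lambda$.

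The same argument with $\mathcal R'$ shows that the greatest weight of $m_\lambda$ is $u\lambda$ for a fixed $u\in W$, and that $m^\lambda_\mu\in\mathbb C^\times K_{u\lambda}^{-1}m_\mu$. Reading the constants off the extreme terms gives
$$\begin{aligned}\mathcal R(K_{w\lambda}m_\mu\otimes m_\lambda)&=m_\mu\otimes\textstyle\sum_\nu q^{(w\mu,\nu-w\lambda)}m_\lambda[\nu],\\ \mathcal R'(K^{-1}_{u\lambda}m_\mu\otimes m_\lambda)&=m_\mu\otimes\textstyle\sum_\nu q^{(u\mu,u\lambda-\nu)}m_\lambda[\nu].\end{aligned}\tag{6}$$

Let $Z$ be the rational span of all differences of two weights of the same $m_\lambda$. Then $K_\eta$ fixes $p$ if and only if $\eta\perp Z$. The two descriptions of $m_\mu^\lambda$ give the first of the following relations, and the second holds by definition:
$$w\lambda+u\lambda\perp Z,\qquad u\lambda-w\lambda\in Z.\tag{7}$$
Thus $uw^{-1}$ is $-1$ on $Z$ and $+1$ on $Z^\perp$.

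Define elements of $U\otimes V(\lambda)$ by
$$X_\lambda=\mathcal R(K_{w\lambda}\otimes m_\lambda)=\sum_\nu\Theta\,(K^{-1}_{\nu-w\lambda}\otimes m_\lambda[\nu]),$$
$$X'_\lambda=\mathcal R'(K^{-1}_{u\lambda}\otimes m_\lambda)=\sum_\nu\Theta'(K^{-1}_{u\lambda-\nu}\otimes m_\lambda[\nu]).$$
Their *entries* are their images under $\mathrm{id}\otimes\xi$, for $\xi\in V(\lambda)^*$. The entries of each span a right coideal by (F5), and they fix $p$ by (6). So **all these entries lie in $B_p$**.

### 6.2. The extremal points

The extremal weight lines $\mathbb Cv_{w\lambda}$ form a point $p^w$. For this point, $X_\lambda$ and $X_\lambda'$ become
$$x_{w,\lambda}=\Theta(1\otimes v_{w\lambda}),\qquad x'_{w,\lambda}=\Theta'(1\otimes v_{w\lambda}).$$
The description of $A_w^\pm$ by such entries is essentially due to De Concini–Procesi and Yakimov; see [Y]. We include a proof.

**Lemma 6.1.** *We have $B_{p^w}\cap U^-=A^-_w$, and this space is spanned by the entries of the $x_{w,\lambda}$. Likewise $B_{p^w}\cap G=A^+_{ww_0}$ is spanned by the entries of the $x'_{w,\lambda}$. Moreover, $A^\pm_{w'}\subset A^\pm_w$ implies $\Phi^+(w')\subset\Phi^+(w)$.*

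*Proof.* Suppose a root vector $F_\beta$ fixes $p^w$. Then it kills $v_{w\rho}$. Transporting this statement to a simple root by Lusztig's operators gives $(w\rho,\beta)<0$, that is, $\beta\in\Phi^+(w)$.

Since $B_{p^w}$ contains $U^0$, it is $Q$-graded. By (F1), $B_{p^w}\cap U^-=A^-_{w'}$ for some $w'$. The preceding remark gives $\Phi^+(w')\subset\Phi^+(w)$. Hence
$$\text{span of the entries}\ \subset\ B_{p^w}\cap U^-\ \subset\ A_w^- .$$

By nondegeneracy of $\Theta_\beta$, the entries of $x_{w,\lambda}$ of weight $-\beta$ span a space of dimension $\dim U^+_\beta v_{w\lambda}$. The automorphism $T_w^{-1}$ maps $U^+[w]_\beta$ into one weight space of $U^-$, up to a fixed group-like factor. That weight space acts injectively on $v_\lambda$ when $\lambda$ is large. So for large $\lambda$ the dimension is at least $\dim U^+[w]_\beta=\dim(A_w^-)_{-\beta}$. Both inclusions are therefore equalities.

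The positive case is the same, with lowest weight vectors and $\Phi^+(ww_0)=\Phi^+\setminus\Phi^+(w)$. The last assertion follows from the first paragraph and its positive analogue. ∎

### 6.3. The general point

The next proposition parametrizes the points. The indexing agrees with the "monogressive orthocells" that Ohn [O] conjectured for this purpose.

**Proposition 6.2.** *Points correspond bijectively to pairs $(w,\phi)$, where $\phi$ is a character of $A_w^-$. For the point $p$ attached to $(w,\phi)$, put $S=S(\phi)$. Then $Z=\mathbb QS$ and $u=s_Sw$, and there is a unique character $\phi^+$ of $A^+_{uw_0}$ with*
$$p_\lambda=\mathbb C\,(\phi\otimes\mathrm{id})(x_{w,\lambda})=\mathbb C\,(\phi^+\otimes\mathrm{id})(x'_{u,\lambda})\qquad(\lambda\in P^+).\tag{8}$$
*It satisfies $S(\phi^+)=S$. The space $B(w,\phi)$ is a basic subalgebra of $B_p$.*

*Proof.* Start with a point $p$ and keep the notation of §6.1. Write $A^-=A^-_w$ and $A^+=A^+_{uw_0}$.

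*An embedding.* Put
$$\mathcal P=\bigoplus_{\gamma\succeq0}U^-K_\gamma^{-1}G,\qquad \mathfrak k=\bigoplus_{\gamma\succ0}U^-K_\gamma^{-1}G.$$
By (1), $\mathcal P$ is a subalgebra of $U$ and $\mathfrak k$ is an ideal of $\mathcal P$. Both are right coideals. So $\pi:\mathcal P\to\mathcal P/\mathfrak k$ is a map of right $U$-comodule algebras. The quotient is $U^-\otimes G$ as a vector space; it is Kashiwara's $q$-boson algebra.

Let $\mathcal D\subset\mathcal P\cap B_p$ be the right coideal subalgebra generated by the entries of all $X_\lambda$ and $X'_\lambda$. By (6) and (7), the eigenvalue of an element of $\mathcal D$ on $p_\mu$ is a linear combination of the functions $\mu\mapsto q^{(w\mu,\beta)}$ with $\beta\in Z$.

If $K_\gamma\in\mathcal D$, then $\gamma\perp Z$ and the eigenvalue is $q^{(w\mu,\gamma)}$. Linear independence of characters of $P^+$ gives $\gamma\in Z$, so $\gamma=0$. Every nonzero right coideal of $U$ contains some $K_\gamma$, as one sees by applying the operators of Lemma 3.1. Hence $\mathcal D\cap\mathfrak k=0$.

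We have $\pi(X_\lambda)=x_{w,\lambda}$ and $\pi(X'_\lambda)=x'_{u,\lambda}$, up to nonzero scalars. By Lemma 6.1, $\pi$ maps $\mathcal D$ isomorphically onto the subalgebra generated by $A^-$ and $A^+$.

*The image.* Let $e_{\gamma_1},\dots,e_{\gamma_k}$ be the root vectors of $A^+$, and let $A^+_{(r)}$ be generated by the first $r$ of them. For $x\in G$ and $y\in U^-$, the terms of (F4) in which $x_{(1)}$ has nonzero weight lie in $\mathfrak k$. So in $\mathcal P/\mathfrak k$,
$$xy=\sum y_{(1)}x_{(1)}\langle x_{(2)},y_{(2)}\rangle'.$$

Take $x=e_{\gamma_r}$ and $y\in A^-$. Both $A^-$ and $A^+_{(r)}$ are right coideals, and elements of $A^+_{(r)}$ of height less than $\operatorname{ht}\gamma_r$ lie in $A^+_{(r-1)}$. Together with (2), this gives, by induction on $r$,
$$e_{\gamma_r}a-q^{-(\gamma_r,\mathrm{wt}\,a)}\,a\,e_{\gamma_r}\in A^-A^+_{(r-1)}$$
for all weight vectors $a\in A^-A^+_{(r-1)}$.

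Thus $A^-A^+_{(r)}$ is a subalgebra, and it is an Ore extension of $A^-A^+_{(r-1)}$. Its automorphism is $\theta_r(a)=q^{-(\gamma_r,\mathrm{wt}\,a)}a$. Its skew derivation $\delta_r$ has weight $\gamma_r$, so $\theta_r\delta_r=q^{-(\gamma_r,\gamma_r)}\delta_r\theta_r$. By the negative version of (2), $A^-$ is itself an iterated Ore extension of this kind. Hence $\mathcal D\cong A^-A^+$ satisfies the hypotheses of (F7).

*The characters.* Let $\phi$ and $\phi^+$ be the restrictions to $A^-$ and $A^+$ of the character $\varepsilon\circ(\pi|_{\mathcal D})^{-1}$. Since $\pi$ is a comodule map and $(\varepsilon\otimes\mathrm{id})\Delta=\mathrm{id}$, the preimage of $yx$ in $\mathcal D$ is $y_\phi x_{\phi^+}$. Therefore
$$\mathcal D=(A^-)_\phi(A^+)_{\phi^+}.$$
Applying $\varepsilon\otimes\mathrm{id}$ to $X_\lambda$ and $X'_\lambda$ gives (8). By Lemma 6.1, formula (8) determines $\phi$ and $\phi^+$.

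Formula (8) and Lemma 6.1 also show that $Z=\mathbb QS=\mathbb QS'$, where $S'=S(\phi^+)$. By (7), $u=s_Sw=s_{S'}w$. For $\beta\in S'$ we have $w^{-1}\beta=-u^{-1}\beta<0$. Since $|S'|=|S|$, it follows that $S'\in\mathcal T_w$. Now (F2) gives $S'=S$.

*The algebra is basic.* For $\eta\in L=Q\cap Z^\perp$, the element $K_\eta$ fixes $p$. Conjugation by it multiplies each shifted root vector by an integer power of $q$. So $B(w,\phi)=\mathcal D\,\mathbb C[L]$ is a subalgebra of $B_p$.

Adjoin the $K_\eta$ to $\mathcal D$, for $\eta$ in a basis of $L$. The result is a quotient of an algebra as in (F7), where the additional derivations are zero. So it is basic. On a finite-dimensional $B(w,\phi)$-module, $K_\eta^{-1}$ acts as a polynomial in $K_\eta$. Hence $B(w,\phi)$ is basic.

*Every pair occurs.* Given any $(w,\phi)$, put $m_\lambda=(\phi\otimes\mathrm{id})(x_{w,\lambda})$. Its lowest component is $v_{w\lambda}$. By (F5), up to a nonzero scalar,
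$$x_{w,\lambda+\mu}=(x_{w,\lambda})_{12}\,\big(K_{w\lambda}^{-1}x_{w,\mu}K_{w\lambda}\big)_{13}.$$
Both factors have entries in $A^-_w$. Applying $\phi$ gives $m_{\lambda+\mu}\in m_\lambda\otimes V(\mu)$. So the lines $\mathbb Cm_\lambda$ form a point, and its pair is $(w,\phi)$. ∎

For a subspace $M\subset U$, let $\operatorname{top}M$ be the span of the components of greatest height of its elements. Define $\operatorname{bot}M$ with least height. The operators of Lemma 3.1 are homogeneous, so both constructions preserve right coideals. Taking extreme components in $cm_\lambda\in\mathbb Cm_\lambda$ therefore gives
$$\operatorname{top}B_p\subset B_{p^u},\qquad\operatorname{bot}B_p\subset B_{p^w}.\tag{9}$$

**Proposition 6.3.** *$B_p=B(w,\phi)$.*

*Proof.* Let $0\ne c\in B_p$. Write $c=\sum c_{\beta\gamma}$ with $c_{\beta\gamma}\in U^-_{-\beta}U^0G_\gamma$. Let $n$ be the largest value of $\operatorname{ht}(\beta+\gamma)$ that occurs. We claim that
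$$c_{\beta\gamma}\in A_w^-\,\mathbb C[L]\,A^+_{uw_0}\quad\text{whenever }\operatorname{ht}(\beta+\gamma)=n.\tag{10}$$

Let $f$ be a form on $U^-_{-\beta}$ and $f'$ a form on $G_\gamma$. All weights of $D_f^-c$ have height at most $\operatorname{ht}\gamma$, and its component of weight $\gamma$ is $D_f^-c_{\beta\gamma}\in U^0G_\gamma$. By (9), this component lies in the $Q$-graded algebra $B_{p^u}$. Separate its group-like factors with the $\sigma_\lambda$, and use $U^0\subset B_{p^u}$. Lemma 6.1 then gives
$$D_f^-c_{\beta\gamma}\in U^0A^+_{uw_0}.$$
Symmetrically, $D^+_{f'}c_{\beta\gamma}\in A^-_wU^0$. Finally,
$$D_f^-D_{f'}^+c_{\beta\gamma}=D_f^-D^+_{f'}c\in B_p\cap U^0=\mathbb C[L].$$
These three statements, for all $f$ and $f'$, prove (10).

Now $y_\phi K_\eta x_{\phi^+}$ equals $yK_\eta x$ plus terms of smaller total degree. So we can lower $n$ by subtracting an element of $B(w,\phi)$ from $c$. Induction on $n$ finishes the proof. ∎

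## 7. The classification

### Proof of Theorem A

By Propositions 6.2 and 6.3, the $B(w,\phi)$ are exactly the stabilizers $B_p$, and they are basic right coideal subalgebras. By Theorem B, every basic right coideal subalgebra lies in one of them. It remains to show that $B(w,\phi)\subset B(w',\phi')$ forces $(w,\phi)=(w',\phi')$.

By (10), such an inclusion gives
$$A_w^-\subset A^-_{w'},\qquad A^+_{uw_0}\subset A^+_{u'w_0},\qquad L\subset L'.$$
By (F2),
$$\ell(w)+\ell(uw_0)+\operatorname{rank}L=\ell(w_0)+|I|,$$
and the same holds for the primed data. The last assertion of Lemma 6.1 now gives $w=w'$ and $\mathbb QL=\mathbb QL'$. Hence $Z=Z'$.

Suppose $\phi\ne\phi'$. Choose $y\in A_w^-$ of weight $-\beta$, with $\operatorname{ht}\beta$ minimal, such that $\phi(y)\ne\phi'(y)$. Then $0\ne\beta\in Z$, and
$$y_\phi-y_{\phi'}=(\phi(y)-\phi'(y))K_\beta^{-1}\in B(w',\phi').$$
This forces $\beta\perp Z$, a contradiction. ∎

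### Consequences

The next statement is the formula $w'=s_Sw$ of [LV2, Conjecture A].

**Corollary 7.1.** *The algebra generated by $U^0$ and $\operatorname{top}\big((A_w^-)_\phi\big)$ is $A^-_{s_Sw}U^0$, where $S=S(\phi)$.*

*Proof.* By (F1), this algebra is $A^-_vU^0$ for some $v$. By (9) and Lemma 6.1, $\Phi^+(v)\subset\Phi^+(u)$.

The shifts of the elements of $A_w^-$ of degree at most $n$ form a space whose dimension grows like $n^{\ell(w)}$. Its space of top components has the same dimension. That space lies in the span of the $yK_\gamma^{-1}$, with $y\in A_v^-$ of degree at most $n$ and $\gamma\in\mathbb NS$ of height at most $n$. Hence $\ell(w)\le\ell(v)+|S|$. By (F2) this says $\ell(u)\le\ell(v)$, so $v=u$. ∎

**Examples.** For $\mathfrak{sl}_2$ the points are the lines in $V(1)$. When $S\ne\emptyset$, formula (8) reads $\phi(F)\phi^+(e)=-q/(q-q^{-1})^2$. This recovers the quantum Weyl algebras of [LV1].

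In general, the torus $\operatorname{Hom}(Q,\mathbb C^\times)$ acts on $U$ by Hopf automorphisms. Its orbits on the set of Borel subalgebras correspond to the pairs $(w,S)$ with $S\in\mathcal T_w$, and the orbit of $(w,S)$ is parametrized by $(\mathbb C^\times)^S$. Counting by $|S|$ gives $2+1$ orbits for $\mathfrak{sl}_2$, $6+8$ for $\mathfrak{sl}_3$, and $24+58+11$ for $\mathfrak{sl}_4$.
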